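\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\Np}{\mathrm{N}\mathfrak{p}}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
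\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{Sharper error terms in the joint Sato--Tate law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming analytic continuation and the Riemann hypothesis for the relevant $L$-functions, Bucur and Kedlaya counted the primes up to $x$ at which the Frobenius angles of two elliptic curves lie in a given box, with an error of about $x^{5/6}$. Under the same kind of hypothesis, and for any number of curves, we obtain the exponent $3/4$ for every box and the exponent $2/3$ for almost every box. For each intermediate exponent we bound the Hausdorff dimension of the set of exceptional boxes. All three results are shown to be the best that the underlying character sum estimates allow. We also treat motives with connected Sato--Tate group.
\end{abstract}

\subjclass[2020]{11G05, 11R44, 11K38}

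\maketitle

Under the Riemann hypothesis, the primes up to $x$ can be counted with an error $O(x^{1/2}\log x)$. Lagarias and Odlyzko \cite{LO} showed that the generalized Riemann hypothesis gives the same accuracy for primes with a prescribed Frobenius class in a fixed finite Galois extension. Some of this accuracy is lost when the finite group is replaced by a compact Lie group, because an indicator function then involves infinitely many characters and the error attached to a character grows with its degree. For the Frobenius angles of an elliptic curve without complex multiplication, Kumar Murty \cite{Murty} obtained a conditional error term of size $x^{3/4}$, up to logarithms. For a curve over $\QQ$ of conductor $N$, Rouse and Thorner refined this to $O(x^{3/4}\log(Nx)/\log x)$; see \cite{RT} and \cite[Theorem~1.3]{Th1}. Akiyama and Tanigawa \cite{AT} conjecture that the error is $O(x^{1/2+\epsilon})$.

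Bucur and Kedlaya \cite[Theorem~4.1]{BK} considered two curves at once. They counted the primes at which the pair of angles lies in a given box with an error of size $x^{5/6}$, and used their method to bound the least prime at which the two traces have opposite sign. The exponent $5/6$ is also the one recorded in \cite[Theorem~1.4]{Th1}. For $r$ curves, the Erd\H{o}s--Tur\'an inequality of Fu, Lau, and Xi \cite{FLX} leads to the exponent $1-1/(2r+2)$.

Our first aim is to show that the exponent need not depend on the number of curves, and that for most boxes it is smaller than Murty's. For $r$ fixed curves, under the hypotheses of \cite{BK}, we prove that the error is
\[
O\bigl(x^{3/4}(\log x)^{r-3/2}\bigr)\ \text{ for every box},\qquad
O\bigl(x^{2/3}(\log x)^{r}\bigr)\ \text{ for almost every box}.
\]
For $2/3<\tau<3/4$, the boxes for which it is not $O(x^\tau)$ form a set of Hausdorff codimension at least $(3\tau-2)/(1-\tau)$. The precise statements are Theorem~\ref{T:main}, which is uniform in the curves and the base field, and Theorem~\ref{T:typical}. Even for $r=1$, the first bound saves a factor $(\log x)^{1/2}$ over \cite{RT}.

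Our second aim is to decide how much further such arguments can go. We do not reach the conjectured exponent $1/2$, and we prove that it does not follow from the character sum estimates on which both \cite{BK} and this paper rest. Theorem~\ref{T:limits} constructs artificial integer Frobenius traces which satisfy those estimates and attain both exponents, the codimension, and the power of $\log x$ in the first bound. Artificial Frobenius data were used earlier by Miller \cite{Miller} to separate the Riemann hypothesis from the Akiyama--Tanigawa conjecture for tori.

The upper bounds come from writing the indicator function of a box as a sum of nonnegative smooth pieces, one for each dyadic shape, and discarding the pieces of small volume. This is a product of Whitney decompositions, truncated as in Smolyak's construction in approximation theory (see \cite{DTU}). The gain for typical boxes comes from a Bessel inequality for pieces of the same shape. It has a precedent in Borda's inequality for Wasserstein distances on compact groups \cite{Borda}, from which one can extract the exponent $2/3$ for a single curve, on $L^1$ average over the interval.

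The method applies to any motive with connected Sato--Tate group (Theorem~\ref{T:general}). It does not address regions with curved boundary, for which see Bucur, Fit\'e, and Kedlaya \cite{BFK1}, Amri \cite{Amri}, and El Kaouni \cite{ElK}. Unconditional estimates for one or two curves, saving a power of $\log x$, are due to Thorner \cite{Th1,Th2}.

\section{Motivic $L$-functions and character sums}

We work in the formalism of \cite[\S\S1--2]{BK}. Let $K$ be a number field of degree $n$ whose discriminant has absolute value $D$. Let $\cM$ be a pure motive over $K$ with Sato--Tate group $G$, and let $N$ be the norm of its conductor. Call a prime ideal $\frakp$ \emph{good} if it does not divide the conductor. All sums and counts over $\frakp$ are restricted to good primes. Write $\Np$ for the norm of $\frakp$, write $g_\frakp\in\Conj(G)$ for its normalized Frobenius class, and let $\mu$ be the image of Haar probability measure on $\Conj(G)$.

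An irreducible character $\chi$ of $G$, of degree $d_\chi$, corresponds to a motive whose normalized $L$-function we denote by $L(s,\chi)$. Let $w_\chi$ be the largest value of $|p-q|$ among its Hodge types $(p,q)$. The completed $L$-function has the shape
\[
\Lambda(s,\chi)=(D^{d_\chi}N_\chi)^{s/2}L(s,\chi)\prod_{j=1}^{nd_\chi}\Gamma_\RR(s+\kappa_j),\qquad 0\le\kappa_j\le 1+w_\chi/2,
\]
where $\Gamma_\RR(s)=\pi^{-s/2}\Gamma(s/2)$. The conductor satisfies $N_\chi\le N^{d_\chi}$. Indeed, at a ramified prime every ramification break of $\chi$ is at most the largest break of $\cM$, hence at most the Swan conductor $\mathrm{Sw}(\cM)$. So the conductor exponent of $\chi$ is at most $d_\chi(1+\mathrm{Sw}(\cM))$, while that of $\cM$ is at least $1+\mathrm{Sw}(\cM)$.

\begin{conjecture}\label{C:GRH}
For every irreducible character $\chi$ of $G$, the following hold.
\begin{enumerate}
\item[(a)] The reciprocal roots of all Euler factors of $L(s,\chi)$ have absolute value at most $1$.
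\item[(b)] The function $(s(1-s))^{\mu(\chi)}\Lambda(s,\chi)$ is entire of order $1$, and $\Lambda(1-s,\chi)=\epsilon_\chi\Lambda(s,\overline\chi)$ with $|\epsilon_\chi|=1$.
\item[(c)] Every zero of this entire function has real part $1/2$.
\end{enumerate}
\end{conjecture}

Part (a) is known for motives built from abelian varieties, and parts (b) and (c) make up \cite[Conjecture~1.1]{BK}. We use the conjecture only through the following smoothed and twisted form of Murty's estimate \cite[Proposition~4.1]{Murty}. Fix a smooth function $V:(0,\infty)\to[0,1]$ which is supported in $[1/4,2]$ and equals $1$ on $[1/2,1]$.

\begin{lemma}\label{L:characters}
Assume Conjecture~\ref{C:GRH}. For $\chi$ irreducible, $x\ge2$, and $t\in\RR$, we have
\begin{multline*}
\sum_\frakp\chi(g_\frakp)\,V(\Np/x)\,(\Np/x)^{it}\log\Np\\
=\mu(\chi)\,x\int_0^\infty V(y)y^{it}\,dy+O\bigl(d_\chi x^{1/2}\log(DN(x+w_\chi+|t|)^n)\bigr),
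\end{multline*}
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $\ell(\tau)=d_\chi\log(DN(2+w_\chi+|\tau|)^n)$. The logarithm of the analytic conductor at height $\tau$ is $O(\ell(\tau))$. By \cite[Proposition~5.7]{IK}, there are $O(\ell(\tau))$ nontrivial zeros with imaginary part within $1$ of $\tau$. By the same result, at a point of height $\tau$ in the critical strip, $L'/L$ differs by $O(\ell(\tau))$ from the sum of the principal parts coming from the $O(\ell(\tau))$ zeros and poles within distance $1$. These all lie at distance at least $1/4$ from the line $\Real(s)=1/4$, so $(L'/L)(1/4+i\tau,\chi)\ll\ell(\tau)$.

The Mellin transform $\widetilde V(s)=\int V(y)y^{s-1}dy$ decays rapidly in vertical strips. Consider
\[
-\frac1{2\pi i}\int_{\Real(s)=2}\frac{L'}{L}(s,\chi)\widetilde V(s+it)x^s\,ds .
\]
This equals the sum in the lemma, plus $O(d_\chi\log N)$ from the bad primes and $O(d_\chi nx^{1/2})$ from higher prime powers. Move the contour to $\Real(s)=1/4$. The point $s=1$ contributes the main term $\mu(\chi)x\widetilde V(1+it)$. Since $\ell(\tau)\ll\ell(t)(1+|\tau+t|)$, the zeros contribute $O(x^{1/2}\ell(t))$ and the new integral is $O(x^{1/4}\ell(t))$.
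\end{proof}

\section{Equidistribution in boxes}

Let $\TT=\RR/2\pi\ZZ$. An \emph{arc} with endpoints $\alpha\le\beta\le\alpha+2\pi$ is a subset of $\TT$ lying between the images of $(\alpha,\beta)$ and $[\alpha,\beta]$. Its complement is an arc with endpoints $\beta,\alpha+2\pi$. A \emph{box} in $\TT^r$ is a product of arcs; it has $2^r$ labelled vertices.

To treat individual boxes and averages together, we let the box be random. For $0\le\gamma\le1$, call a random box \emph{$\gamma$-diffuse with constant $A$} if each of its vertices $v$ satisfies
\[
\Prob(v\in C)\le A\vol(C)^\gamma
\]
for every box $C\subseteq\TT^r$ of positive volume. A fixed box is $0$-diffuse with constant $1$. We write $\|\cdot\|$ for the $L^2$ norm of a random variable, and $\widehat\nu(m)=\int e^{im\cdot\theta}d\nu(\theta)$ for the Fourier coefficients of a measure.

In this section we fix $r\ge1$, $\varphi\ge1$, $A\ge1$, and a random box $B\subseteq\TT^r$ which is $\gamma$-diffuse with constant $A$. Implied constants depend only on $r,\varphi,A$. Put
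\[
a=1+\varphi-\gamma/2\ \ge\ 3/2 .
\]
The next statement involves an extra coordinate $\theta_0$, which will later record the norm of a prime.

\begin{prop}\label{P:boxes}
Let $0<\delta\le1$. Let $\nu,\nu_0$ be finite positive measures on $\TT\times\TT^r$, with $\nu_0$ having density at most $A$. Suppose that $\sigma=\nu-\nu_0$ satisfies
\begin{equation}\label{eq:fourier}
|\widehat\sigma(m_0,\dots,m_r)|\le A\delta\prod_{i=0}^r(1+\delta|m_i|)\prod_{i=1}^r(1+|m_i|)^\varphi
\end{equation}
for all $m_0,\dots,m_r\in\ZZ$. Then, with $J$ running over all arcs,
\[
\Bigl\|\sup_J|\sigma(J\times B)|\Bigr\|\ll\delta^{1/a}(\log(2/\delta))^{r-1}.
\]
\end{prop}

\begin{proof}
We begin with the decomposition. Fix a smooth nondecreasing function $\eta$ which equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. For an arc $I$ with endpoints $\alpha,\beta$ and an integer $l\ge0$, define a smooth function on $\TT$ by
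\[
f_{I,l}(\theta)=\eta(2^l(\theta-\alpha))\,\eta(2^l(\beta-\theta))\qquad(\alpha\le\theta\le\alpha+2\pi).
\]
Put $f_{I,-1}=0$ and $\psi_{I,l}=f_{I,l}-f_{I,l-1}$. The $\psi_{I,l}$ are nonnegative, and their sum is the indicator function of $(\alpha,\beta)$. Each is supported within distance $4\cdot2^{-l}$ of the endpoints, and its $q$-th derivative is $O_q(2^{lq})$. For a box $C=I_0\times\dots\times I_r$ and $j=(j_0,\dots,j_r)\in\ZZ_{\ge0}^{r+1}$, put
\[
\psi_{C,j}(\theta)=\prod_{i=0}^r\psi_{I_i,j_i}(\theta_i),\qquad j'=j_1+\dots+j_r .
\]
Then $\nu_0(\psi_{C,j})\ll2^{-j_0-j'}$.

Next fix $j$ with $2^{j_i}\le1/\delta$ for all $i$. Take a smooth product partition of unity $1=\sum_ku_k$ on $\TT^{r+1}$, indexed by $k\in\prod_i\ZZ/2^{j_i}\ZZ$, such that the $i$-th factor of $u_k$ is supported within distance $2\pi2^{-j_i}$ of $2\pi k_i2^{-j_i}$ and has $q$-th derivative $O_q(2^{j_iq})$. Let $S_k$ be the supremum of $|\sigma(\psi_{C,j}u_k)|$ over all boxes $C$. We claim that
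\begin{equation}\label{eq:bessel}
\sum_kS_k^2\ll\delta^2\,4^{\varphi j'}.
\end{equation}
By duality it suffices to show that $\sigma(F)\ll\delta2^{\varphi j'}$ whenever $F=\sum_kc_k\psi_{C_k,j}u_k$ with $\sum|c_k|^2=1$ and arbitrary boxes $C_k$. Let $q=\lceil\varphi\rceil+2$ and $P=\prod_{i=0}^r(1-4^{-j_i}\partial_i^2)^q$. The functions $P(\psi_{C_k,j}u_k)$ are $O(1)$, and their supports have bounded overlap and volume $O(2^{-j_0-j'})$. Parseval's identity for $PF$ therefore gives
\[
\sum_m|\widehat F(m)|^2\prod_{i=0}^r(1+4^{-j_i}m_i^2)^{2q}\ll2^{-j_0-j'}.
\]
On the other hand, \eqref{eq:fourier} and $\delta\le2^{-j_i}$ give
\[
\sum_m|\widehat\sigma(m)|^2\prod_{i=0}^r(1+4^{-j_i}m_i^2)^{-2q}\ll\delta^2\,4^{\varphi j'}\,2^{j_0+j'}.
\]
The Cauchy--Schwarz inequality now proves \eqref{eq:bessel}.

Let $\cC(B)$ be the collection of boxes $J\times B'$, where $J$ is any arc and $B'$ is obtained from $B$ by replacing any subset of its sides by their complements. Call $k$ \emph{active} if some vertex $v$ of $B$ has $v_i$ within distance $11\cdot2^{-j_i}$ of $2\pi k_i2^{-j_i}$ for $1\le i\le r$. For $C\in\cC(B)$, only $O(1)$ of the products $\psi_{C,j}u_k$ are nonzero, and their indices are active. Hence
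\[
\sigma(\psi_{C,j})\ll X_j:=\Bigl(\sum_{k\text{ active}}S_k^2\Bigr)^{1/2}.
\]
A given $k$ is active with probability $O(2^{-\gamma j'})$, so \eqref{eq:bessel} yields $\|X_j\|\ll\delta2^{(a-1)j'}$.

Finally put $H=\log_2(1/\delta)$ and $\Omega=\{j:j_0+aj'\le H\}$. The preceding estimates apply to every $j\in\Omega$. As $\nu$ is positive, $\nu(C)\ge\sum_{j\in\Omega}\nu(\psi_{C,j})$, while $\nu_0(C)=\sum_j\nu_0(\psi_{C,j})$. Thus for a suitable constant $c$ and all $C\in\cC(B)$,
\[
\sigma(C)\ge-cY,\qquad\text{where}\quad Y=\sum_{j\in\Omega}X_j+\sum_{j\notin\Omega}2^{-j_0-j'}.
\]
The complement of $J\times B$ is a disjoint union of $2^{r+1}-1$ members of $\cC(B)$, and $\sigma$ has total mass $O(\delta)$. So this lower bound also gives an upper bound, and $\sup_J|\sigma(J\times B)|\ll\delta+Y$. Grouping terms according to $h=j'$ and summing over $j_0$, we get
\begin{align*}
\|Y\|&\ll\sum_{h\le H/a}(h+1)^{r-1}(H-ah+1)\,\delta2^{(a-1)h}+\sum_{h>H/a}(h+1)^{r-1}2^{-h}\\
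&\ll(H+1)^{r-1}\delta^{1/a},
\end{align*}
because $a-1\ge1/2$.
\end{proof}

To apply this to primes, suppose that we are given a probability measure $\lambda_g$ on $\TT^r$ for each $g\in\Conj(G)$, with the following two properties.
\begin{enumerate}
\item[(A1)] For each $m\in\ZZ^r$, the function $g\mapsto\widehat\lambda_g(m)$ is a finite combination $\sum c_\chi\chi$ of irreducible characters with $w_\chi\le A(1+\sum_i|m_i|)$, and
\[
\sum_\chi|c_\chi|d_\chi\le A\prod_{i=1}^r(1+|m_i|)^\varphi.
\]
\item[(A2)] The measure $\lambda=\int\lambda_g\,d\mu(g)$ has density at most $A$.
\end{enumerate}
With $\Li(y)=\int_2^y dt/\log t$, define
\[
R_\lambda(y,B)=\sum_{\Np\le y}\lambda_{g_\frakp}(B)-\lambda(B)\Li(y),
\]
and for $x\ge2$ put
\begin{equation}\label{eq:delta}
\cL=\log(DNx^n),\qquad\delta=\cL x^{-1/2}.
\end{equation}

\begin{cor}\label{C:primes}
Assume Conjecture~\ref{C:GRH}, \textup{(A1)}, and \textup{(A2)}. If $\delta\le1$, then
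\[
\Bigl\|\sup_{2\le y\le x}|R_\lambda(y,B)|\Bigr\|\ll\frac{x}{\log x}\,\delta^{1/a}(\log(2/\delta))^{r-1}.
\]
\end{cor}

\begin{proof}
Put $\varepsilon=\delta^{1/a}(\log(2/\delta))^{r-1}$, so that $\varepsilon\gg\delta$. For $4\le z\le x$, let
\[
T_z=\sup_{z/2\le y\le z}\Bigl|\sum_{z/2<\Np\le y}\lambda_{g_\frakp}(B)\log\Np-\lambda(B)(y-z/2)\Bigr|.
\]
We claim that $\|T_z\|\ll(zx)^{1/2}\varepsilon$. If $z<\cL^2$, then Lemma~\ref{L:characters} for the trivial character gives $T_z\ll z+z^{1/2}\cL\ll(zx)^{1/2}\delta$, which suffices.

Otherwise $\delta_z=\cL z^{-1/2}$ lies in $[\delta,1]$. Identify the first factor $\TT$ with $[-\pi,\pi)$, write $[u]$ for the unit mass at $u$, and set
\[
\nu=\frac1z\sum_\frakp V(\Np/z)(\log\Np)\,[\log(\Np/z)]\otimes\lambda_{g_\frakp},\qquad
\nu_0=V(e^{\theta_0})e^{\theta_0}d\theta_0\otimes\lambda .
\]
We have
\[
\log\Bigl(DN\bigl(x+\textstyle\sum_{i=0}^r|m_i|\bigr)^n\Bigr)\le\cL+\dfrac nx\sum_{i=0}^r|m_i|\ll\cL\prod_{i=0}^r(1+\delta_z|m_i|).
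\]
So (A1) and Lemma~\ref{L:characters}, with $z$ in place of $x$ and $t=m_0$, give \eqref{eq:fourier} with $\delta_z$ in place of $\delta$ and a larger constant. The expression inside the absolute value in $T_z$ is $z\sigma(J\times B)$ for $J=(-\log2,\log(y/z)]$. By Proposition~\ref{P:boxes},
\[
\|T_z\|\ll z(x/z)^{1/(2a)}\varepsilon\le(zx)^{1/2}\varepsilon,
\]
as claimed.

Partial summation gives $R_\lambda(y,B)-R_\lambda(z/2,B)\ll T_z/\log z$ for $z/2\le y\le z$. Summing over those $z=x,x/2,x/4,\dots$ which are at least $4$ gives a total of norm $O(x\varepsilon/\log x)$. For $y\le4$ we have trivially $R_\lambda(y,B)\ll n\ll\cL\ll x\delta/\log x$.
\end{proof}

\section{The case of several elliptic curves}

Let $E_1,\dots,E_r$ be elliptic curves over $K$ without complex multiplication, no two of which are isogenous over $\overline\QQ$. Let $\cM$ be the $1$-motive of their product, so that $N$ is the product of their absolute conductors and $G=\SU(2)^r$. We identify $\Conj(G)$ with $[0,\pi]^r$. Then $g_\frakp$ is the vector $\theta_\frakp$ of angles defined by $a_\frakp(E_i)=2(\Np)^{1/2}\cos\theta_{i,\frakp}$. The measure and the irreducible characters are
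\[
d\mu=\prod_{i=1}^r\frac2\pi\sin^2\theta_i\,d\theta_i,\qquad
\chi_m(\theta)=\prod_{i=1}^r\frac{\sin((m_i+1)\theta_i)}{\sin\theta_i}\quad(m\in\ZZ_{\ge0}^r).
\]
The character $\chi_m$ has degree $d_m=\prod(m_i+1)$, and $w_{\chi_m}=|m|:=\sum m_i$.

Let $\cB$ be the set of boxes $\prod[\alpha_i,\beta_i]\subseteq[0,\pi]^r$, regarded as a polytope in $\RR^{2r}$ with Lebesgue measure $dB$. Put
\[
R(x,B)=\#\{\frakp:\Np\le x,\ \theta_\frakp\in B\}-\mu(B)\Li(x).
\]

\begin{theorem}\label{T:main}
Assume Conjecture~\ref{C:GRH} for the functions $L(s,\Sym^{m_1}E_1\otimes\dots\otimes\Sym^{m_r}E_r)$. Let $x\ge2$, and suppose that $\delta=x^{-1/2}\log(DNx^n)$ is at most $1$.
\begin{enumerate}
\item[(a)] For every product $B$ of subintervals of $[0,\pi]$, closed or not,
\[
R(x,B)\ll\frac{x}{\log x}\,\delta^{1/2}(\log(2/\delta))^{r-1}.
\]
\item[(b)] We have
\[
\Bigl(\int_\cB\sup_{2\le y\le x}R(y,B)^2\,dB\Bigr)^{1/2}\ll\frac{x}{\log x}\,\delta^{2/3}(\log(2/\delta))^{r-1}.
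\]
\end{enumerate}
The implied constants are effective and depend only on $r$.
\end{theorem}

For $r=2$, part (a) gives the error $O(x^{3/4}\cL^{1/2})$. This has the shape of the bound for one curve in \cite[Theorem~3.1]{BK}, and it replaces the bound of shape $x^{5/6}\cL^{1/3}$ in \cite[Theorem~4.1]{BK}.

\begin{proof}
Let $\lambda_\theta$ be the average of the unit masses at the $2^r$ points $(\pm\theta_1,\dots,\pm\theta_r)$. Then (A2) is clear, and $\widehat\lambda_\theta(m)=\prod\cos(m_i\theta_i)$. In one variable, $\cos k\theta=(\chi_k-\chi_{k-2})/2$ for $k\ge1$, where $\chi_{-1}=0$. So (A1) holds with $\varphi=1$.

On $[0,\pi]$, the indicator function of $[\alpha,\beta]$ is that of $[-\beta,\beta]$ minus that of $(-\alpha,\alpha)$, and similarly for other kinds of interval. Thus $R(y,B)$ is a signed sum of $2^r$ terms $R_\lambda(y,B_v)$, one for each vertex $v$ of $B$, where $B_v$ is a symmetric box with vertices $(\pm v_1,\dots,\pm v_r)$. If $B$ is $\gamma$-diffuse, then so is each $B_v$. Corollary~\ref{C:primes} therefore gives
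\begin{equation}\label{eq:diffuse}
\Bigl\|\sup_{2\le y\le x}|R(y,B)|\Bigr\|\ll\frac{x}{\log x}\,\delta^{2/(4-\gamma)}(\log(2/\delta))^{r-1}
\end{equation}
for every $\gamma$-diffuse box in $[0,\pi]^r$. A fixed box is $0$-diffuse, which proves (a). A uniformly distributed element of $\cB$ is $1$-diffuse, which proves (b).
\end{proof}

The intermediate values of $\gamma$ in \eqref{eq:diffuse} control the exceptional boxes.

\begin{theorem}\label{T:typical}
Fix $K$ and $E_1,\dots,E_r$ satisfying the hypotheses of Theorem~\ref{T:main}.
\begin{enumerate}
\item[(a)] For almost every $B\in\cB$, we have $R(x,B)=O_B(x^{2/3}(\log x)^r)$.
\item[(b)] For $2/3<\tau\le3/4$, the set $Z_\tau$ of $B\in\cB$ for which $R(x,B)$ is not $O_B(x^\tau)$ has Hausdorff dimension at most
\[
2r-\frac{3\tau-2}{1-\tau}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B$ be $\gamma$-diffuse, and put $\tau(\gamma)=1-1/(4-\gamma)$. For fixed curves the right side of \eqref{eq:diffuse} is $O(x^{\tau(\gamma)}(\log x)^{r-1})$. Hence the series
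\[
\sum_{k\ge1}4^{-k\tau(\gamma)}k^{-2r}\sup_{2\le y\le2^k}R(y,B)^2
\]
has finite expectation, and so almost surely
\begin{equation}\label{eq:as}
R(x,B)=O_B(x^{\tau(\gamma)}(\log x)^r).
\end{equation}
Taking $\gamma=1$ proves (a).

For (b), define $\gamma_0\in[0,1)$ by $\tau(\gamma_0)=\tau$, so that the asserted bound is $2r-1+\gamma_0$. Suppose that the Borel set $Z_\tau$ has larger dimension. By Frostman's lemma \cite[Theorem~8.8]{Mattila}, there are $\gamma\in(\gamma_0,1)$ and a probability measure on $Z_\tau$ giving mass $O(w^{2r-1+\gamma})$ to every cube of side $w$. Let $C\subseteq\TT^r$ be a box with shortest side $w>0$. The elements of $\cB$ with a specified vertex in $C$ can be covered by $O(\vol(C)w^{-2r})$ such cubes. Since $\vol(C)\ll w$, their total mass is
\[
\ll\vol(C)w^{\gamma-1}\ll\vol(C)^\gamma .
\]
So our measure defines a $\gamma$-diffuse box lying in $Z_\tau$. As $\tau(\gamma)<\tau$, this contradicts \eqref{eq:as}.
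\end{proof}

Applying Theorem~\ref{T:main}(a) to $[0,\pi/2)\times(\pi/2,\pi]$ and to its transpose, we can count the primes considered in \cite[Theorem~4.3]{BK}.

\begin{cor}
Under the hypotheses of Theorem~\ref{T:main} with $r=2$,
\[
\#\{\frakp:\Np\le x,\ a_\frakp(E_1)a_\frakp(E_2)<0\}=\frac12\Li(x)+O\Bigl(\frac{x}{\log x}\,\delta^{1/2}\log(2/\delta)\Bigr).
\]
\end{cor}

\begin{remark}
For fixed $K$, this is an asymptotic formula as soon as $x/(\log2N)^2\to\infty$. It also shows that the least such prime has norm $O_K((\log2N)^2)$, without the factor $(\log\log2N)^2$ of \cite{BK}. That consequence is not new: it is due to Chen, Park, and Swaminathan \cite{CPS} over $\QQ$, and to Bucur, Fit\'e, and Kedlaya \cite{BFK2} in general.
\end{remark}

\begin{remark}
The discriminant is not displayed in the bounds of \cite{BK}, but it is needed when $K$ varies. To see this, fix semistable curves over $\QQ$ and extend scalars to a field of degree $n$ in which all primes up to $2^n$ are inert. Then $\log N\ll n$, yet no prime ideal has norm less than $2^n$.
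\end{remark}

\section{The limits of the method}

We now show that Theorems~\ref{T:main} and~\ref{T:typical} exhaust the information in Lemma~\ref{L:characters}. This section is unconditional. We keep the notation $\mu,\chi_m,d_m,\cB$, and implied constants may depend on $r$. Given integers $a_{i,p}$ with $|a_{i,p}|\le2\sqrt p$, for $1\le i\le r$ and all prime numbers $p$, define $\theta_p\in[0,\pi]^r$ by $a_{i,p}=2\sqrt p\cos\theta_{i,p}$, and put
\[
R^*(x,B)=\#\{p\le x:\theta_p\in B\}-\mu(B)\pi(x).
\]
Under the classical Riemann hypothesis, the use of $\pi(x)$ in place of $\Li(x)$ changes this by only $O(x^{1/2}\log x)$.

\begin{theorem}\label{T:limits}
For each $r\ge1$, the integers $a_{i,p}$ can be chosen so that
\begin{equation}\label{eq:fake}
\sum_{p\le x}\chi_m(\theta_p)p^{it}\log p\ll d_mx^{1/2}\log(x+|m|+|t|)\qquad(m\ne0,\ x\ge2,\ t\in\RR),
\end{equation}
and so that the following hold.
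\begin{enumerate}
\item[(a)] For $B=[0,\pi/2]^r$, we have $R^*(x,B)\gg x^{3/4}(\log x)^{r-3/2}$ for arbitrarily large $x$.
\item[(b)] For almost every $B\in\cB$, we have $|R^*(x,B)|\gg_Bx^{2/3}(\log x)^{-1/3}$ for arbitrarily large $x$.
\item[(c)] For $2/3<\tau<3/4$, the set of $B\in\cB$ for which $R^*(x,B)$ is not $O_B(x^\tau)$ has Hausdorff dimension at least $2r-(3\tau-2)/(1-\tau)$.
\end{enumerate}
\end{theorem}

We first reduce the problem to finding suitable perturbations of $\mu$. Fix integers $x_k$ with $x_1$ large and $x_{k+1}\ge x_k^2$, and put $\delta_k=x_k^{-1/2}\log x_k$.

\begin{lemma}\label{L:sampling}
Let $h_k:[0,\pi]^r\to[-1,1]$ be continuous functions with $\mu(h_k)=0$ and $\mu(h_k\chi_m)\ll d_m\delta_k$ for all $m$. Then there are integers $a_{i,p}$ satisfying \eqref{eq:fake} such that, uniformly in $k$ and $B\in\cB$,
\[
R^*(x_k,B)=(\pi(x_k)-\pi(x_k/2))\int_Bh_k\,d\mu+O(x_k^{1/2}).
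\]
\end{lemma}

\begin{proof}
Choose independent random points $\xi_p\in[0,\pi]^r$, with law $(1+h_k)\mu$ if $x_k/2<p\le x_k$ and with law $\mu$ for all other $p$. Let $a_{i,p}$ be $2\sqrt p\cos\xi_{i,p}$ rounded toward zero. As a polynomial in $z=\cos\theta$, the one-variable character $\chi_l$ has derivative at most $2(l+1)/(1-z^2)$ in absolute value. Therefore
\[
|\chi_m(\theta_p)-\chi_m(\xi_p)|\le d_mp^{-1/2}\sum_i(\sin\xi_{i,p})^{-2},
\]
and the right side has expectation $O(d_mp^{-1/2})$. For $m\ne0$, it follows that $\chi_m(\theta_p)$ has expectation $O(d_mp^{-1/2}\log p)$, and that the sum in \eqref{eq:fake} has expectation $O(d_mx^{1/2}\log x)$. Also, each $\cos\xi_{i,p}$ has bounded density, so $\Prob(\theta_p\in B)=\Prob(\xi_p\in B)+O(p^{-1/2})$. Since $x_{k-1}\le x_k^{1/2}$, the formula for $R^*(x_k,B)$ holds in expectation.

We now apply Hoeffding's inequality, using $\sum_{p\le x}(\log p)^2\ll x\log x$ and $\pi(x)\ll x/\log x$. For an absolute $c>0$, the sum in \eqref{eq:fake} deviates from its mean by more than $Cd_mx^{1/2}\log(x+|m|+|t|)$ with probability at most $4(x+|m|+|t|)^{-cC^2}$. Likewise $R^*(x,B)$ deviates from its mean by more than $Cx^{1/2}$ with probability at most $2x^{-cC^2}$. Sum these bounds over all integers $x\ge2$, all $m$, all $t\in x^{-1}\ZZ$, and all boxes with endpoints in $(\pi/x)\ZZ$. For large $C$ the total is less than $1$, so some outcome avoids all these deviations.

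Changing $t$ by at most $1/x$ changes the sum in \eqref{eq:fake} by $O(d_m\log x)$. An arbitrary box lies between two boxes of the grid (the inner one possibly empty) whose volumes differ by $O(1/x)$. So the chosen outcome works for all $t$ and $B$.
\end{proof}

To produce the perturbations, take a smooth real function $F$ on $[0,\pi]^r$ and define $h_F$ by
\[
h_F\,d\mu=\partial_1\cdots\partial_r\Bigl(F\prod_i\sin^3\theta_i\Bigr)d\theta .
\]
Then $\int_Bh_F\,d\mu$ is the alternating sum of $F\prod\sin^3\theta_i$ over the vertices of $B$; in particular $\mu(h_F)=0$. Writing $\partial_S=\prod_{i\in S}\partial_i$ for $S\subseteq\{1,\dots,r\}$, we have
\begin{equation}\label{eq:hF}
|h_F|\ll\max_S|\partial_SF|,\qquad\mu(h_F\chi_m)\ll d_m\Phi(F),\qquad
\Phi(F):=\sup_{v\in\ZZ^r}\Bigl|\int_{[0,\pi]^r}Fe^{iv\cdot\theta}d\theta\Bigr|.
\end{equation}
The first bound holds because $h_F=(\pi/2)^r\prod_i(\sin\theta_i\,\partial_i+3\cos\theta_i)F$. The second follows by integrating by parts in each variable, because
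\[
\sin^3\theta\,\chi_l'(\theta)=(l+1)\cos((l+1)\theta)\sin^2\theta-\sin((l+1)\theta)\sin\theta\cos\theta
\]
is a trigonometric polynomial whose coefficients have total absolute value $O(l+1)$.

\begin{proof}[Proof of Theorem~\ref{T:limits}]
Let $(\gamma_k)$ be a sequence of rational numbers in $[0,1]$ which takes each such value infinitely often. For each $k$, put $M=\delta_k^{-2/(4-\gamma_k)}$. We will choose $F$ with $\partial_SF\ll1$ for all $S$ and $\Phi(F)\ll\delta_k$. By \eqref{eq:hF}, Lemma~\ref{L:sampling} then applies to $h_k=ch_F$, for a small $c>0$ depending only on $r$.

Suppose first that $\gamma_k=0$. Fix a smooth function $b$ supported in $[-1,1]$, equal to $1$ on $[-1/2,1/2]$, and with integral zero. With $H=\lceil\log_2M\rceil$, put
\[
F(\theta)=2^{-H}\sum_{\substack{j_1,\dots,j_r\ge0\\ j_1+\dots+j_r=H}}\ \prod_{i=1}^rb\bigl(2^{j_i}(\theta_i-\pi/2)\bigr).
\]
Since $b'$ is supported in $1/2\le|\theta|\le1$,
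\[
|\partial_SF|\le\prod_{i\in S}\sum_{j\ge0}|b'(2^j(\theta_i-\pi/2))|\ \prod_{i\notin S}\sum_{j\ge0}2^{-j}\max|b|\ll1 .
\]
Since the Fourier transform of $b$ satisfies $\widehat b(y)\ll\min(|y|,|y|^{-1})$,
\[
\Phi(F)\le4^{-H}\sup_v\prod_{i=1}^r\sum_{j\ge0}|\widehat b(2^{-j}v_i)|\ll4^{-H}\le\delta_k .
\]
The integral of $h_F\,d\mu$ over $[0,\pi/2]^r$ is
\[
F(\pi/2,\dots,\pi/2)=2^{-H}\binom{H+r-1}{r-1}\gg\delta_k^{1/2}(\log x_k)^{r-1}.
\]
By Lemma~\ref{L:sampling}, these values of $k$ give (a).

Suppose next that $\gamma_k=\gamma>0$. Fix a smooth function $b_1:\RR\to[0,1]$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Put $Q=\lfloor M^\gamma\rfloor$ and $y_l=\pi(l-1/2)/Q$ for $1\le l\le Q$. The Rudin--Shapiro signs $\epsilon_l=\pm1$ satisfy $\sum_{l\le Q}\epsilon_le^{il\theta}\ll Q^{1/2}$ uniformly in $\theta$ \cite{Rudin}. Take
\[
F(\theta)=F(\theta_1)=M^{-1}\sum_{l=1}^Q\epsilon_l\,b_1(M(\theta_1-y_l)).
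\]
The summands have disjoint supports in $(0,\pi)$. Hence $|F|\le1/M$, $\partial_SF\ll1$, and $\Phi(F)\ll M^{-2}Q^{1/2}\le\delta_k$. Moreover
\[
\int_Bh_F\,d\mu=\bigl(F(\beta_1)\sin^3\beta_1-F(\alpha_1)\sin^3\alpha_1\bigr)\prod_{i=2}^r(\sin^3\beta_i-\sin^3\alpha_i).
\]
Let $U_k$ be the union of the intervals $|\theta-y_l|\le1/(2M)$, on which $|F|=1/M$. Let $Y_\gamma$ be the set of points which lie in $U_k$ for infinitely many $k$ with $\gamma_k=\gamma$. Suppose that $\sin\alpha_i\ne\sin\beta_i$ for all $i$, and that whichever of $\alpha_1,\beta_1$ has the larger sine belongs to $Y_\gamma$. Then for infinitely many such $k$, the last integral has absolute value at least $M^{-1}\prod_{i=1}^r|\sin^3\beta_i-\sin^3\alpha_i|$. Consequently
\begin{equation}\label{eq:omega}
|R^*(x_k,B)|\gg_B\frac{x_k}{\log x_k}\,\delta_k^{2/(4-\gamma)}\quad\text{for infinitely many }k.
\end{equation}

For $\gamma=1$, the sets $U_k$ occupy a proportion tending to $1/\pi$ of any fixed subinterval of $[0,\pi]$. So $Y_1$ occupies at least this proportion of every subinterval, and it has full measure by the Lebesgue density theorem. Now \eqref{eq:omega} gives (b).

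For $0<\gamma<1$, pass to a subsequence of the $k$ with $\gamma_k=\gamma$ along which the values $M_1,M_2,\dots$ of $M$ grow very rapidly, so that in particular $\log M_{l-1}/\log M_l\to0$. Put $M_0=1$. Start from $[\pi/3,2\pi/3]$, and at stage $l$ retain those intervals of the $l$-th set $U_k$ which lie inside an interval retained at stage $l-1$. Each interval of stage $l-1$ contains at least $q_l\asymp M_l^\gamma/M_{l-1}$ intervals of stage $l$, separated by gaps of length at least $e_l\asymp M_l^{-\gamma}$. By \cite[Example~4.6]{Falconer}, the resulting Cantor subset of $Y_\gamma$ has dimension at least
\[
\liminf_{l\to\infty}\frac{\log(q_1\cdots q_{l-1})}{-\log(q_le_l)}\ge\gamma .
\]
Take $\beta_1$ in this Cantor set, $\beta_2,\dots,\beta_r\in[\pi/3,2\pi/3]$, and all $\alpha_i\in[0,\pi/4]$. This gives a set of boxes of dimension at least $2r-1+\gamma$ satisfying \eqref{eq:omega}. For these boxes $R^*(x,B)$ is not $O_B(x^\tau)$, provided that $\gamma<4-1/(1-\tau)$. Letting $\gamma$ increase to this limit proves (c).
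\end{proof}

\begin{remark}
By partial summation, \eqref{eq:fake} implies the conclusion of Lemma~\ref{L:characters} for all nontrivial characters. It also implies that the corresponding Euler products are holomorphic and nonzero for $\Real(s)>1/2$. We do not claim that they have functional equations, and Theorem~\ref{T:limits} is no evidence against the conjecture of \cite{AT} for actual curves. It shows that a proof of that conjecture, or of any better exponent than ours, must use something beyond Lemma~\ref{L:characters}.
\end{remark}

\section{The general case}

We return to a general motive $\cM$, and assume that $G$ is connected. Let $T$ be a maximal torus and $W$ the Weyl group. Fix linearly independent characters $\omega_1,\dots,\omega_r$ of $T$, written additively as homomorphisms $T\to\TT$. If $g$ is the class of $t\in T$, let $\lambda_g$ be the average over $w\in W$ of the unit masses at $(\omega_1(wt),\dots,\omega_r(wt))$. Put
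\[
\varphi=\max_i\#\{\text{positive coroots }\alpha^\vee:\langle\omega_i,\alpha^\vee\rangle\ne0\}.
\]
We assume that $\varphi\ge1$, which excludes only the case where every $\omega_i$ is $W$-invariant. Implied constants in this section may depend on $G$, the $\omega_i$, the Hodge cocharacters of $\cM$, and the constant of diffuseness.

\begin{theorem}\label{T:general}
Assume Conjecture~\ref{C:GRH}, and suppose that $\delta\le1$ in \eqref{eq:delta}. For every $\gamma$-diffuse box $B\subseteq\TT^r$,
\[
\Bigl\|\sup_{2\le y\le x}|R_\lambda(y,B)|\Bigr\|\ll\frac{x}{\log x}\,\delta^{2/(2\varphi+2-\gamma)}(\log(2/\delta))^{r-1}.
\]
In particular, for fixed $\cM$ and $\epsilon>0$, the error is $O(x^{1-1/(2\varphi+2)+\epsilon})$ for every box and $O(x^{1-1/(2\varphi+1)+\epsilon})$ in root mean square over boxes.
\end{theorem}

\begin{proof}
We check the hypotheses of Corollary~\ref{C:primes}. The map $T\to\TT^r$ is a surjective homomorphism, so (A2) follows from the Weyl integration formula.

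Let $\rho$ be half the sum of the positive roots. For a weight $\xi$ of $T$, with associated function $e^\xi$, put
\[
\chi^\xi=\frac{\sum_w\sgn(w)e^{w(\xi+\rho)}}{\sum_w\sgn(w)e^{w\rho}}.
\]
By Weyl's formulas, $\chi^\xi$ vanishes if $\xi+\rho$ is singular. Otherwise it is, up to sign, the irreducible character with highest weight in $W(\xi+\rho)-\rho$, which has degree
\begin{equation}\label{eq:degree}
\prod_{\alpha^\vee>0}\frac{|\langle\xi+\rho,\alpha^\vee\rangle|}{\langle\rho,\alpha^\vee\rangle}.
\end{equation}
Clearing denominators shows that
\begin{equation}\label{eq:orbit}
\sum_{w\in W}e^{w\xi}=\sum_{w\in W}\chi^{w\xi}.
\end{equation}
For $\xi=\sum m_i\omega_i$, the left side is $|W|\,\widehat\lambda_g(m)$. By \eqref{eq:degree}, each character on the right has degree
\[
\ll\prod_{\alpha^\vee>0}(1+|\langle\xi,\alpha^\vee\rangle|)
\ll\prod_{\alpha^\vee>0}\ \prod_{i:\,\langle\omega_i,\alpha^\vee\rangle\ne0}(1+|m_i|)
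\le\prod_{i=1}^r(1+|m_i|)^\varphi .
\]
All weights of such a character $\chi$ have length $O(1+\sum|m_i|)$. The numbers $p-q$ are obtained by pairing these weights with the Hodge cocharacters, so $w_\chi\ll1+\sum|m_i|$. This proves (A1).
\end{proof}

\begin{remark}
The inequality of \cite{FLX} leads to the first exponent of Theorem~\ref{T:general} with $\varphi$ replaced by the total number of positive roots. For example, take an abelian variety of dimension $g$ with $G=\USp(2g)$, and let the $\omega_i$ be the standard coordinates. Then $\varphi=2g-1$, whereas there are $g^2$ positive roots. The condition that the ordered Frobenius angles lie in $g$ prescribed intervals defines a $W$-invariant subset of $\TT^g$ which is a disjoint union of $O_g(1)$ boxes. We therefore count the primes satisfying it with error $O(x^{1-1/(4g)+\epsilon})$, in place of $O(x^{1-1/(2g^2+2)+\epsilon})$.
\end{remark}

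We finish by showing that for every $G$ and every choice of the $\omega_i$, the exponent $1/(\varphi+1)$ of $\delta$ for a fixed box is the best that holds for measures with the given character bounds.

\begin{prop}
There is a box $B$ with the following property. For all small $\delta>0$, some probability measure $\nu$ on $\Conj(G)$ satisfies $|\nu(\chi)|\le\delta d_\chi$ for all nontrivial irreducible $\chi$, and yet
\[
\int\lambda_g(B)\,d\nu(g)-\lambda(B)\gg\delta^{1/(\varphi+1)}.
\]
\end{prop}

\begin{proof}
We may assume that $\omega=\omega_1$ attains the maximum defining $\varphi$. Let $\Delta$ be the Weyl density on $T$, and let $\Delta_\omega$ be the density of its image under $\omega$. Both are trigonometric polynomials. Choose $0<v_0<v_1<\pi$ with $\Delta_\omega(v_0)>0$, and let $B=[v_0,v_1]\times\TT^{r-1}$. For a large integer $M$, put
\[
P(\theta)=\frac1M\sum_{M<k\le2M}\sin(k(\theta-v_0)),\qquad h(t)=\frac1{|W|}\sum_{w\in W}P((w\omega)(t)),
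\]
so that $|h|\le1$. By \eqref{eq:orbit}, $h$ is a combination of the $\chi^{kw\omega}$ with $M<|k|\le2M$, with coefficients $O(1/M)$. By \eqref{eq:degree}, the nonzero ones have degree $\gg M^\varphi$, since each numerator is a positive integer and $\varphi$ of them are $\gg M$. Each irreducible character occurs $O(1)$ times, because the length of $kw\omega+\rho$ determines $|k|$ up to $O(1)$. Thus $\mu(h)=0$ and $\mu(h\chi)\ll M^{-1-\varphi}d_\chi$. So $\nu=(1+h)\mu$ satisfies the required bounds for some $M\asymp\delta^{-1/(\varphi+1)}$.

The discrepancy in question is the average over $w\in W$ of
\[
\int_TP((w\omega)(t))\,\mathbf 1_{[v_0,v_1]}(\omega(t))\,\Delta(t)\,dt .
\]
The product of the last two factors has its frequencies within bounded distance of the line $\RR\omega$. For large $M$ the integral therefore vanishes unless $w\omega=\pm\omega$, in which case it equals $\int_{v_0}^{v_1}P(\pm\theta)\Delta_\omega(\theta)\,d\theta$. Integrate by parts and sum over $k$, noting that none of $v_1-v_0$, $2v_0$, $v_0+v_1$ lies in $2\pi\ZZ$. The result is $(\log2)\Delta_\omega(v_0)/M+O(M^{-2})$ for the plus sign and $O(M^{-2})$ for the minus sign. Hence the average is $\gg1/M$.
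\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} S. Akiyama and Y. Tanigawa, Calculation of values of $L$-functions associated to elliptic curves, \emph{Math. Comp.} \textbf{68} (1999), 1201--1231.

\bibitem{Amri} M. A. Amri, Effective Chebotarev--Sato--Tate distribution for abelian varieties with applications, arXiv:2610.36464.

\bibitem{Borda} B. Borda, Berry--Esseen smoothing inequality for the Wasserstein metric on compact Lie groups, \emph{J. Fourier Anal. Appl.} \textbf{27} (2021).

\bibitem{BFK1} A. Bucur, F. Fit\'e, and K. S. Kedlaya, Effective Sato--Tate conjecture for abelian varieties and applications, arXiv:2002.08807.

\bibitem{BFK2} A. Bucur, F. Fit\'e, and K. S. Kedlaya, Frobenius sign separation for abelian varieties, arXiv:2310.10568.

\bibitem{BK} A. Bucur and K. S. Kedlaya, An application of the effective Sato--Tate conjecture, arXiv:1301.0139, version of June 2015.

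\bibitem{CPS} E. Chen, P. S. Park, and A. Swaminathan, Elliptic curve variants of the least quadratic nonresidue problem and Linnik's theorem, arXiv:1507.07122.

\bibitem{DTU} D. D\~ung, V. N. Temlyakov, and T. Ullrich, \emph{Hyperbolic Cross Approximation}, Birkh\"auser, 2018.

\bibitem{ElK} Y. El Kaouni, Beurling--Selberg approximation on Riemannian manifolds and effective Sato--Tate equidistribution for moving families, arXiv:2610.42022.

\bibitem{Falconer} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, second edition, Wiley, 2003.

\bibitem{FLX} L. Fu, Y.-K. Lau, and P. Xi, An effective Deligne's equidistribution theorem, arXiv:2406.09633.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, Effective versions of the Chebotarev density theorem, in \emph{Algebraic Number Fields}, Academic Press, 1977, 409--464.

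\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, 1995.

\bibitem{Miller} D. Miller, \emph{Counterexamples related to the Sato--Tate conjecture}, Ph.D. thesis, Cornell University, 2017.

\bibitem{Murty} V. K. Murty, Explicit formulae and the Lang--Trotter conjecture, \emph{Rocky Mountain J. Math.} \textbf{15} (1985), 535--551.

\bibitem{RT} J. Rouse and J. Thorner, The explicit Sato--Tate conjecture and densities pertaining to Lehmer-type questions, \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 3575--3604.

\bibitem{Rudin} W. Rudin, Some theorems on Fourier coefficients, \emph{Proc. Amer. Math. Soc.} \textbf{10} (1959), 855--859.

\bibitem{Th1} J. Thorner, Effective forms of the Sato--Tate conjecture, arXiv:2002.10450.

\bibitem{Th2} J. Thorner, Exceptional zeros of Rankin--Selberg $L$-functions and joint Sato--Tate distributions, arXiv:2404.06482.

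\end{thebibliography}

\end{document}
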